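\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\Lotimes{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\soc}{soc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Regular algebras with a finite Gr\"obner basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an Artin--Schelter regular algebra of global dimension $d$
whose relations have a finite Gr\"obner basis for the degree-lexicographic
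order. We prove that the Gelfand--Kirillov dimension of $A$ is at least
$d$, and that it equals $d$ if $A$ is noetherian or Koszul. In the Koszul
case the Hilbert series of $A$ is $(1-t)^{-d}$.

We also prove that a noetherian connected graded algebra is an
Artin--Schelter regular domain as soon as its associated monomial algebra
has finite global dimension. In particular this holds for every noetherian
PBW algebra of finite global dimension, and so for every noetherian skew
polynomial ring. For binomial relations this last statement goes back to
the work of Gateva-Ivanova and Van den Bergh on semigroups of $I$-type.
\end{abstract}
\maketitle

\section{Introduction}

We fix a field $k$ and a set $X=\{x_1,\ldots,x_n\}$ of letters of positive
degrees. Let $A=k\langle X\rangle/I$, where $I$ is a proper homogeneous
ideal. Recall that $A$ is \emph{regular} of dimension $d$, in the sense of
Artin and Schelter \cite{AS}, if it has global dimension $d$ and polynomial
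growth, and if $\Ext^j_A(k,A)$ is zero for $j\neq d$ and one-dimensional
for $j=d$.

Words of equal degree are compared lexicographically, with
$x_1<\cdots<x_n$. A word is \emph{normal} if its image in $A$ is not a
linear combination of smaller words of the same degree. An
\emph{obstruction} is a non-normal word whose proper subwords are all
normal. The \emph{associated monomial algebra} $A^0$ is the quotient of
$k\langle X\rangle$ by the obstructions. We say that $A$ has a \emph{finite
Gr\"obner basis} if there are only finitely many obstructions, for some
choice of $X$. The generating set $X$ need not be minimal. If the letters
have degree one and the obstructions have length two then $A$ is a
\emph{PBW algebra}. If moreover the obstructions are the words $x_jx_i$,
$j>i$, then $A$ is a \emph{skew polynomial ring}.

Noetherian skew polynomial rings with relations of the form
$x_jx_i=x_{i'}x_{j'}$, $i'<j'$, were studied by Gateva-Ivanova
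\cite{GI94,GI96}. She and Van den Bergh \cite{GIVdB} showed that these are
algebras of semigroups of $I$-type, and deduced that they are domains with
the homological properties of a commutative polynomial ring. This answers,
for one class of algebras, two basic questions about graded algebras.
\begin{itemize}
\item[(A)] If $A$ is regular, is $\GK A=\gldim A$?
\item[(B)] If $A$ is noetherian of finite global dimension, is it a regular
domain?
\end{itemize}
Both questions have a positive answer in global dimension at most three
\cite{AS,ATV,SZ00}, for noetherian PI algebras \cite{StZ}, and for
noetherian algebras with enough normal elements \cite{Zh}. A positive answer
to (A) is one of the standard conjectures on regular algebras (see
\cite{Ro} for a survey of the subject). The answer to (B) is negative in
general, by an example of Rogalski and Sierra \cite{RS}.

In this paper we treat both questions in arbitrary dimension. Our
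additional hypotheses involve only the leading words of the relations, so
no semigroup, polynomial identity or normal element is available. Our first
result concerns (A).

\begin{theorem}
\label{th1}
Assume that $A$ is regular of dimension $d$ and has a finite Gr\"obner
basis. Then
\begin{enumerate}
\item $\GK A\ge d$.
\item If $A$ is right noetherian then $\GK A=d$.
\item If $A$ is Koszul then $\GK A=d$, and the Hilbert series of $A$ is
$(1-t)^{-d}$.
\end{enumerate}
\end{theorem}

In (1) and (3) we do not assume that $A$ is noetherian or a domain.

The closest earlier results are due to Anick \cite{An85} and Gateva-Ivanova
\cite{GI89}. They give $\GK A=\gldim A$ when $A^0$ has finite global
dimension and polynomial growth. See also \cite{GI12} for PBW algebras and
\cite{GIF,ZL} for obstructions which are Lyndon words. In these cases the
global dimension can be read off from the obstructions. Theorem \ref{th1}
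puts no homological condition on $A^0$, and the global dimension of $A^0$
may be infinite in the simplest examples.

\begin{example}
\label{ex1}
Let $A=k\langle x,y\rangle/(y^2-x^2)$ with $x<y$. This is the algebra of
the semigroup of $I$-type attached to the Klein bottle in \cite{GIVdB}. The
obstructions are $y^2$ and $yx^2$. Thus $\gldim A=2$, while
$\gldim A^0=\infty$.
\end{example}

Our second result concerns (B). By ``noetherian'' we mean left and right
noetherian.

\begin{theorem}
\label{th2}
Assume that $A$ is noetherian and that $A^0$ has finite global dimension.
Then $A$ is a regular domain. If $d$ is its dimension then there are words
$a_1,\ldots,a_d$ such that the products $a_1^{m_1}\cdots a_d^{m_d}$,
$m_i\ge0$, are distinct and are precisely the normal words.
\end{theorem}

As a special case we remove the binomial hypothesis from the result of
\cite{GIVdB} on regularity and on the absence of zero divisors.

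\begin{corollary}
\label{cor}
Every noetherian skew polynomial ring is a regular domain. Every noetherian
PBW algebra of finite global dimension is a skew polynomial ring, and hence
a regular domain.
\end{corollary}

\begin{example}
The skew polynomial ring $k\langle x,y\rangle/(yx)$ is neither regular nor
a domain, so the noetherian hypothesis is needed. The algebras of
\cite{RS} are noetherian and Koszul of global dimension four, but not
regular. So ``PBW'' cannot be replaced by ``Koszul'' in Corollary
\ref{cor}, and $A^0$ cannot be replaced by $A$ in Theorem \ref{th2}.
\end{example}

We deduce Theorem \ref{th2} from the following criterion, which makes no
reference to Gr\"obner bases. In it, endomorphisms of one-sided modules
play the role which normal elements have in \cite{Zh}.

\begin{theorem}
\label{th3}
Assume that $A$ is noetherian of finite global dimension. Assume that there
are exact sequences of graded right modules
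\[
0\to N_{j}(-e_j)\to N_{j}\to N_{j+1}\to 0,\qquad e_j>0,\quad 0\le j<d,
\]
with $N_0=A$ and $N_d$ finite dimensional. Then $A$ is a regular domain of
dimension $d$.
\end{theorem}

The proof of Theorem \ref{th1} uses reduction to a finite field, a device
which we take from \cite{TVdB,GIVdB}. In those papers it produces a
polynomial identity. Here it forces a certain family of cyclic modules to
be finite, so that some of its members reappear as subquotients of
themselves.

The general conjectures are not settled here. We do not prove that regular
algebras are noetherian, even for skew polynomial rings. We also leave open
(A) for algebras without a finite Gr\"obner basis, and the inequality
$\GK A\le d$ when $A$ is neither right noetherian nor Koszul.

\section{Modules attached to normal words}
\label{sec2}

Modules are graded right modules unless we say otherwise. We put
$M(e)_i=M_{i+e}$, and we write $H_M(t)$ for the Hilbert series of $M$. For
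a connected graded algebra, the global dimension is the projective
dimension of $k$, on either side.

For words $u,v$ write $u\prec v$ if $u=wx_iu'$ and $v=wx_jv'$ with $i<j$.
This relation is transitive. Write $u<v$ if either $u\prec v$ or $v$ is a
proper prefix of $u$. This is a total order on all words, and on words of
equal degree it is the lexicographic order. We have
\begin{equation}
\label{order}
uv\le u,\qquad\qquad u<v\iff wu<wv.
\end{equation}
The normal words form a basis of $A$, and subwords of normal words are
normal. In $A$, every word $u$ is a linear combination of normal words
$\le u$ of the same degree. The \emph{leading word} of a nonzero
homogeneous element of $A$ is the largest normal word occurring in it.

For a word $w$ let $I_w\subset A$ be the span of the words $u\le w$, and
let $J_w$ be the span of the words $u\prec w$. These are right ideals, and
$I_w=J_w+wA$. By the previous paragraph, the normal words $\le w$ form a
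basis of $I_w$ and the normal words $\prec w$ form a basis of $J_w$.

\begin{lemma}
\label{chain}
If $A$ is right noetherian then there is no infinite strictly increasing
sequence of normal words.
\end{lemma}
\begin{proof}
If $w<w'$ are normal then $I_w\subsetneq I_{w'}$.
\end{proof}

For a normal word $w$ we put
\[
K_w=\{a\in A\mid wa\in J_w\},\qquad M_w=A/K_w\cong (I_w/J_w)(\deg w).
\]
For the empty word we get $K_1=0$ and $M_1=A$. If $w$ is not normal then
$I_w=J_w$.

\begin{lemma}
\label{filt1}
Let $w$ be a normal word.
\begin{enumerate}
\item The right ideal $K_w$ determines the set of letters $x$ for which
$wx$ is normal, and it determines $K_{wx}$ for each such $x$.
\item The kernel of $M_w\to k$ has a finite ascending filtration with
factors $M_{wx}(-\deg x)$, where $x$ runs in increasing order through the
letters for which $wx$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
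We have
\[
J_{wx_i}=J_w+\sum_{l<i}wx_lA,\qquad I_{wx_i}=J_w+\sum_{l\le i}wx_lA.
\]
This gives (2). It also shows that $wx_ia\in J_{wx_i}$ if and only if
$x_ia\in K_w+\sum_{l<i}x_lA$. Since $wx_i$ is normal exactly when
$wx_i\notin J_{wx_i}$, we obtain (1).
\end{proof}

For the rest of this section we assume that there are finitely many
obstructions. Let $\delta$ be a bound for the degrees of the letters and of
the obstructions. The next lemma is a form of Anick's resolution
\cite{An86}. Families of right ideals with similar properties were studied
by Piontkovski \cite{Pi}.

\begin{lemma}
\label{filt2}
For every normal word $w$, the module $K_w$ has a finite filtration with
factors of the form $M_u(-\deg u)$, where $u$ is normal and
$\deg u\le\delta$.
\end{lemma}
\begin{proof}
Let $U$ be the set of normal words $u$ such that $wu$ is not normal, while
$wu'$ is normal for every proper prefix $u'$ of $u$. If $u\in U$ then $wu$
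ends with an obstruction. This obstruction is not a subword of $u$, so it
has $u$ as a suffix. Hence $\deg u\le\delta$. No element of $U$ is a proper
prefix of another one, so we may list $U$ as $u_1\prec\cdots\prec u_r$.

Let $a\in K_w$ be nonzero and homogeneous, with leading word $v$. If $wv$
were normal then it would be the leading word of $wa$, contradicting
$wa\in J_w$. So $v$ has some $u_l$ as a prefix, and then $a\in I_{u_l}$ and
$a\notin J_{u_l}$. Since
\[
J_{u_1}\subset I_{u_1}\subset J_{u_2}\subset\cdots\subset I_{u_r},
\]
it follows that
\[
K_w\cap J_{u_1}=0,\qquad K_w\cap J_{u_i}=K_w\cap I_{u_{i-1}}\quad (i>1),
\qquad K_w\subset I_{u_r}.
\]
If $U$ is empty then the same argument gives $K_w=0$.

It remains to show that $K_w\cap I_u\to I_u/J_u$ is surjective for
$u\in U$. In $A$ the word $wu$ is a combination of smaller words of the
same degree. Each of these either lies in $J_w$ or has the form $wu'$ with
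$u'\prec u$. Hence $K_w$ contains an element of $u+J_u$. The image of this
element generates $I_u/J_u$.
\end{proof}

\begin{corollary}
\label{finite}
\begin{enumerate}
\item If $M$ is $k$ or one of the $M_w$, then $\Tor_i^A(M,k)$ is finite
dimensional and lives in degrees $\le i\delta$.
\item If $k$ is finite then there are only finitely many distinct $K_w$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $i\ge1$ the space $\Tor_i(M_w,k)$ embeds in $\Tor_{i-1}(K_w,k)$. So (1)
follows for all $M_w$ by Lemma \ref{filt2} and induction on $i$. It then
follows for $k$ by Lemma \ref{filt1}(2) with $w=1$. By Lemma \ref{filt2}
every $K_w$ is generated in degrees $\le\delta$. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{th1}}

In this section $A$ is regular of dimension $d$ and has finitely many
obstructions. We keep the notation of \S\ref{sec2}. We first pass to a
finite field.

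\begin{lemma}
\label{special}
There exist a finite field $\bar k$ and a regular algebra
$\bar A=\bar k\langle X\rangle/\bar I$ of dimension $d$ which has the same
normal words as $A$.
\end{lemma}
\begin{proof}
Express each obstruction as a combination of smaller normal words, and let
$R\subset k$ be a finitely generated subring containing the coefficients.
Let $A_R\subset A$ be the $R$-span of all words. By repeated substitution
every word $u$ is an $R$-combination of normal words $\le u$. So $A_R$ is
free over $R$ on the normal words. If $\bar k$ is the quotient of $R$ by a
maximal ideal, then $\bar k$ is finite and $\bar A=A_R\otimes_R\bar k$ has
the same normal words as $A$. All this remains true if $R$ is enlarged to
another finitely generated subring of $k$.

Let $F$ be the minimal free resolution of the right module $k$. It has
length $d$, and its terms have finite rank by Corollary \ref{finite}. Since
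$A$ is regular, $\Hom_A(F,A)$ becomes, after renumbering and a shift of
degrees, a minimal free resolution $F'$ of the left module $k$. We enlarge
$R$ so that the matrices of $F$ have their entries in $A_R$. This gives
augmented complexes
\[
C=(F_R\to R),\qquad C'=(F'_R\to R),
\]
in which we place $R$ in homological degree $-1$.

Choose $D\ge(d+1)\delta$ such that the terms of $F$ and $F'$ are generated
in degrees $\le D$. The parts of $C$ and $C'$ of degree $\le D$ are bounded
complexes of finitely generated free $R$-modules, and they become exact
over the fraction field of $R$. After inverting a nonzero element of $R$
they are exact, and hence split exact. Now choose $\bar k$ as above. The
reductions $\bar C$ and $\bar C'$ are exact in degrees $\le D$.

We claim that they are exact. Assume that $\bar C$ is not, and let $j\le d$
be minimal such that $H_j(\bar C)\neq0$. Then
\[
H_j(\bar C\Lotimes_{\bar A}\bar k)=H_j(\bar C)\otimes_{\bar A}\bar k
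\]
is nonzero and lives in degrees $>D$. On the other hand there is an exact
sequence
\[
\Tor^{\bar A}_{j+1}(\bar k,\bar k)\to H_j(\bar C\Lotimes_{\bar A}\bar k)
\to H_j(\bar F\otimes_{\bar A}\bar k).
\]
Both outer terms live in degrees $\le D$, by Corollary \ref{finite} for
$\bar A$ and the choice of $D$. This is a contradiction. The same argument
applies to $\bar C'$.

Thus $\bar F$ is a minimal resolution of $\bar k$ of length $d$ whose dual
is again a resolution of $\bar k$. As $\bar A$ has the same growth as $A$,
it is regular of dimension $d$.
\end{proof}

Until the end of Proposition \ref{main} we assume that $k$ is finite.
Define a directed graph $G$ as follows. Its vertices are the distinct right
ideals $K_w$, and whenever $wx$ is normal there is an arrow $K_w\to K_{wx}$
with label $x$. By Lemma \ref{filt1}(1) and Corollary \ref{finite}(2) this
is a well defined finite graph. Reading labels gives a bijection between
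the paths starting at $K_1$ and the normal words.

We now argue as in Ufnarovskii's growth criterion \cite{Uf}. Every vertex
can be reached from $K_1$. If a vertex lay on two different simple cycles,
then $A$ would have exponential growth. So every strongly connected
component of $G$ is either a single vertex without loops or a simple cycle.
Let $g(w)$ be the largest number of cycles met by a path starting at $K_w$.
Up to a finite number of choices, a path is determined by the number of
times it runs around each cycle which it meets, and these numbers are
arbitrary. Hence
\begin{equation}
\label{growth}
\GK A=g(1).
\end{equation}

\begin{example}
For the algebra of Example \ref{ex1} the vertices of $G$ are $0$, $yA$ and
$xA$. The arrows are
\[
0\xrightarrow{x}0,\qquad 0\xrightarrow{y}yA,\qquad yA\xrightarrow{x}xA,
\qquad xA\xrightarrow{y}yA.
\]
So $g(1)=2$.
\end{example}

If $M$ has a resolution by finitely generated free modules, let $E^j(M)$ be
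the Hilbert series of $\Ext^j_A(M,A)$. This is a Laurent series with only
finitely many terms of negative degree. Inequalities between series are
meant coefficientwise. We say that a series has \emph{order $\le r$} if it
is bounded above by $f(t)/(1-t)^r$ for some Laurent polynomial $f$ with
non-negative coefficients.

\begin{proposition}
\label{main}
Let $w$ be a normal word.
\begin{enumerate}
\item $E^j(M_w)=0$ for $j<d-g(w)$.
\item If there is no infinite strictly increasing sequence of normal words,
then $E^j(M_w)$ has order $\le d-j$ for $0\le j\le d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $A$ is regular, both conclusions hold for the module $k$, with $0$ in
place of $g(w)$. Conclusions of this form are preserved by shifts and by
extensions. We use induction over the components of $G$, so we assume the
proposition for the vertices which can be reached from $K_w$ and which lie
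outside its component.

If $K_w$ is not on a cycle then we are done by Lemma \ref{filt1}(2), since
$g(wx)\le g(w)$.

Assume that $K_w$ is on a cycle. Let $c=y_1\cdots y_s$, $y_i\in X$, be the
word obtained by running once around this cycle, starting at $K_w$. Put
$e=\deg c$ and $M=M_w$. Then $M_{wc}=M$. The chain
\[
J_w\subset J_{wc}\subset I_{wc}\subset I_w
\]
yields, after a shift by $\deg w$, exact sequences
\begin{equation}
\label{two}
0\to T\to M'\to M(-e)\to0,\qquad 0\to M'\to M\to Q\to0.
\end{equation}
Here $T$, $M'$, $Q$ are the shifts of $J_{wc}/J_w$, $I_{wc}/J_w$,
$I_w/I_{wc}$.

We apply Lemma \ref{filt1}(2) to the words $wy_1\cdots y_{i-1}$. It shows
that $T$ has a finite filtration by shifts of the modules $M_v$, where
$v=wy_1\cdots y_{i-1}x$ is normal and $x<y_i$. Likewise $Q$ has a finite
filtration by shifts of $k$ and of such $M_v$ with $x>y_i$. In both cases
the arrow labelled $x$ leaves the cycle. So the induction hypothesis
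applies to $M_v$, and $g(v)\le g(w)-1$. As $g(w)\ge1$ we obtain
\begin{equation}
\label{small}
E^i(T)=E^i(Q)=0\qquad\text{for } i\le d-g(w).
\end{equation}

The long exact sequences associated to \eqref{two} give
\[
t^{-e}E^j(M)\le E^j(M')+E^{j-1}(T),\qquad E^j(M')\le E^j(M)+E^{j+1}(Q).
\]
Therefore
\[
E^j(M)\le t^eE^j(M)+t^e\bigl(E^{j+1}(Q)+E^{j-1}(T)\bigr).
\]
We iterate this inequality. Every fixed coefficient of $t^{me}E^j(M)$
vanishes for $m\gg0$, and so
\begin{equation}
\label{key}
E^j(M)\le\frac{t^e}{1-t^e}\bigl(E^{j+1}(Q)+E^{j-1}(T)\bigr).
\end{equation}
If $j<d-g(w)$ then the right hand side is zero by \eqref{small}. This
proves (1).

Under the hypothesis of (2) we claim that $T=0$. Otherwise some word
$wy_1\cdots y_{i-1}x$ with $x<y_i$ is normal. Since $K_{wc^m}=K_w$, all the
words
\[
wc^my_1\cdots y_{i-1}x,\qquad m=0,1,2,\ldots
\]
are normal. They form a strictly increasing sequence, which proves the
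claim. Now $E^{j+1}(Q)$ has order $\le d-j-1$ if $j<d$, and it is zero if
$j=d$. So (2) follows from \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $k$ be arbitrary again, and let $\bar A$ be as in Lemma \ref{special}.
We apply Proposition \ref{main} to $\bar A$, with $w=1$ and $j=0$. In this
case
\[
E^0(M_1)=H_{\bar A}(t)=H_A(t).
\]
This series is not zero, so $g(1)\ge d$. By \eqref{growth} this proves (1).

If $A$ is right noetherian then Lemma \ref{chain} applies to $A$. Since
$\bar A$ has the same normal words, it satisfies the hypothesis of
Proposition \ref{main}(2). (We do not need to know that $\bar A$ is
noetherian.) Thus $H_A$ has order $\le d$, whence $\GK A\le d$. This proves
(2).

If $A$ is Koszul then $H_A=1/p$, where $p$ is a polynomial of degree $d$
with $p(0)=1$. The multiplicity of $1$ as a root of $p$ is $\GK A$
\cite[\S2]{SZ97}. By (1) this is at least $d$. So $p=(1-t)^d$, which proves
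(3).
\end{proof}

\section{Proof of Theorem \ref{th2}}

In this section we deduce Theorem \ref{th2} and Corollary \ref{cor} from
Theorem \ref{th3}. So $A$ is noetherian and $A^0$ has finite global
dimension. We use two known results. First, $\gldim A\le\gldim A^0$, by
Anick's resolution \cite{An86}. Second, a noetherian connected graded
algebra of finite global dimension has finite Gelfand--Kirillov dimension
\cite[Thm 2.4]{SZ97}. Hence both $\gldim A$ and $\GK A$ are finite.

The words $a_j$ are found by Lazard's elimination process (see \cite{Re},
and compare \cite{An85,GIF} for monomial algebras). We construct
inductively sets $Y_j\subset B_j$ of normal words for $j\ge0$, and words
$a_j$ for $j\ge1$, such that
\begin{itemize}
\item[(a)] $Y_j$ freely generates a submonoid $Y_j^*$ of the monoid of
words, and $B_j$ is the set of normal words in $Y_j^*$.
\item[(b)] If $y,y'\in Y_j$ and $y<y'$ then $y<y'u$ for all $u\in Y_j^*$.
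\item[(c)] If $j\ge1$ then $B_j$ is the set of all normal words $>a_j$.
\item[(d)] The subalgebra $kB_j$ of $A^0$ has finite global dimension.
\end{itemize}
We start with the set $Y_0$ of normal letters and the set $B_0$ of all
normal words. Assume that $Y_j$ and $B_j$ have been constructed and that
$Y_j\neq\emptyset$. By the \emph{factors} of a word in $Y_j^*$ we mean its
factors in $Y_j$.

\begin{lemma}
\label{letter}
The set $Y_j$ has a smallest element $a$, and $aB_j\subset B_j$.
\end{lemma}
\begin{proof}
Put $B=kB_j$. Assume that $yB_j\not\subset B_j$ for all $y\in Y_j$, and let
$u\in B_j$ be non-empty. By looking at the last factor of $u$ we see that
the right annihilator of $u$ in $B$ is nonzero. This annihilator is spanned
by non-empty words. By (a) it is the direct sum of the right ideals $vB$,
where $v$ runs through those of its words for which no shorter initial
product of factors annihilates $u$. Thus the first syzygy in the minimal
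resolution of $uB$ is a nonzero direct sum of shifts of modules of the same
form. So $uB$ has infinite projective dimension, contradicting (d).

Hence $aB_j\subset B_j$ for some $a\in Y_j$. Assume that $y\in Y_j$ and
$y<a$. Then $y<ay$ by (b). So by \eqref{order} the normal words
$y,ay,a^2y,\ldots$ form a strictly increasing sequence. This contradicts
Lemma \ref{chain}.
\end{proof}

We put $a_{j+1}=a$. Let $B_{j+1}$ consist of the empty word and of the
words in $B_j$ whose first factor is not $a$. Let $Y_{j+1}$ be the set of
normal words of the form $ya^i$, where $y\in Y_j$, $y\neq a$ and $i\ge0$.
We verify (a)--(d) for $j+1$.

Property (a) is clear. By Lemma \ref{letter} we have
\begin{equation}
\label{elim}
B_j=\bigsqcup_{m\ge0}a^mB_{j+1}.
\end{equation}
So $kB_j$ is a free right $kB_{j+1}$-module. A free resolution of $k$ of
finite length over $kB_j$ is then also one over $kB_{j+1}$. This gives (d).

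By \eqref{order}, (b) and the minimality of $a$ we have, for $u\in Y_j^*$,
\begin{equation}
\label{first}
u\le a\iff\text{$u$ is non-empty and its first factor is $a$.}
\end{equation}
Since $a\in B_j$, every normal word $>a$ lies in $B_j$. So (c) follows from
\eqref{first}.

For (b), let $z=ya^i$ and $z'=y'a^{i'}$ be elements of $Y_{j+1}$ with
$z<z'$, and let $u\in Y_{j+1}^*$. If $y<y'$ then $z\le y<z'u$. By the same
argument $y>y'$ would give $z'<z$, so this case does not occur. If $y=y'$
then $i>i'$, and $a^{i-i'}\le a<u$ by \eqref{first}. Multiplying on the
left by $z'$ gives $z<z'u$. This completes the inductive step.

Now put $N_0=A$, and $N_j=A/I_{a_j}$ for $j\ge1$. By (c), $B_j$ is a basis
of $N_j$.

\begin{lemma}
\label{endo}
Left multiplication by $a=a_{j+1}$ induces an injective endomorphism of the
right $A$-module $N_j$, with cokernel $N_{j+1}$.
\end{lemma}
\begin{proof}
We first show that $aI_{a_j}\subset I_{a_j}$ when $j\ge1$. Let $u\le a_j$,
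and let $v$ be a normal word occurring in the expansion of $au$ in $A$.
Then $v\le au\le a$. If $v\in B_j$ then $v=av'$ with $v'\in B_j$, by
\eqref{first}. But then $v'\le u\le a_j$, contradicting (c). So
$v\notin B_j$, and hence $v\in I_{a_j}$.

Thus the endomorphism is well defined. It sends the basis element
$v\in B_j$ to the basis element $av$, so it is injective. By \eqref{first}
its image is spanned by the words in $B_j$ which are $\le a$. Hence its
cokernel is $N_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $a_1,\ldots,a_j$ have been constructed then by \eqref{elim} the words
$a_1^{m_1}\cdots a_j^{m_j}$ are normal and distinct. So $j\le\GK A$, and
the process stops. That is, $Y_d=\emptyset$ for some $d$. Then $B_d=\{1\}$
and $N_d=k$. The description of the normal words follows from \eqref{elim}.
By Lemma \ref{endo} and Theorem \ref{th3}, $A$ is a regular domain of
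dimension $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $A$ is a PBW algebra then $A$ and $A^0$ are Koszul \cite{Pr}. They have
the same Hilbert series, and so they have the same global dimension, namely
the degree of $1/H_A$. For a skew polynomial ring this degree is $n$. Hence
Theorem \ref{th2} applies in both cases of the corollary.

It gives $1/H_A=\prod_{j=1}^d(1-t^{\deg a_j})$. This polynomial has degree
$d$, so the $a_j$ are letters and $d=n$. Since $a_1<\cdots<a_d$ by (c), we
have $a_j=x_j$. Thus $A$ is a skew polynomial ring.
\end{proof}

\section{Proof of Theorem \ref{th3}}

In this section $A$ is noetherian of finite global dimension $h$, and
$\mm=A_{>0}$. The difficulty is that we may not assume that
$\Ext^i_A(k,M)$ is finite dimensional for finitely generated $M$. This is
the condition $\chi$ of \cite{AZ}, and it fails for the algebras of
\cite{RS}.

Let $\Gamma=\varinjlim\Hom_A(A/A_{\ge m},-)$ be the torsion functor, with
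derived functors
\[
H^i_\mm(M)=\varinjlim\Ext^i_A(A/A_{\ge m},M).
\]
These vanish for $i>h$ and commute with direct limits. The formula also
shows that $\RHom(k,M)=0$ implies $R\Gamma(M)=0$. Since $A$ is noetherian,
$\Gamma$ preserves injectives and the injective hull of a torsion module is
torsion \cite{AZ}. Hence $R\Gamma(M)=M$ if $M$ is torsion, and for every
$M$
\begin{equation}
\label{adj}
\RHom(k,R\Gamma(M))=\RHom(k,M).
\end{equation}

We write $\soc W$ for the set of elements of $W$ killed by $\mm$, and $W^*$
for the graded $k$-dual of $W$. The next observation also holds with left
and right interchanged.

\begin{lemma}
\label{socle}
For every right module $W$, a shift of $\soc W$ embeds in $\Tor_h^A(W,k)$.
\end{lemma}
\begin{proof}
Let $P$ be the minimal free resolution of the left module $k$. Then
$P_h\neq0$, and $\Tor_h(W,k)$ is the kernel of
$W\otimes_AP_h\to W\otimes_AP_{h-1}$. This map is given by a matrix with
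entries in $\mm$, so it kills the socle of each summand.
\end{proof}

Let us call a module $M$, not necessarily finitely generated,
\emph{$g$-good} if
\begin{itemize}
\item[(i)] $H^i_\mm(M)=0$ for $i\neq g$, and $H^g_\mm(M)$ is finite
dimensional in each degree and zero in large degrees.
\item[(ii)] The natural map $R\Gamma(M)\Lotimes_Ak\to M\Lotimes_Ak$ is a
quasi-isomorphism.
\end{itemize}
Finite dimensional modules are $0$-good, and an extension of $g$-good
modules is $g$-good. Given (i), condition (ii) says that the natural maps
\begin{equation}
\label{tor}
\Tor_{i+g}(H^g_\mm(M),k)\to\Tor_i(M,k)
\end{equation}
are bijective for all $i\in\ZZ$.

\begin{proposition}
\label{step}
Let $0\to M(-e)\to M\to Q\to0$ be exact, with $e>0$ and $M$ finitely
generated. Assume that $Q$ is $(g-1)$-good. Then $M$ is $g$-good, and
$\Ext^i_A(k,M)$ is finite dimensional for all $i$. Furthermore
$H^g_\mm(M)$ contains a shift of $H^{g-1}_\mm(Q)$.
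\end{proposition}
\begin{proof}
The given injection yields a chain $M\subset M(e)\subset
M(2e)\subset\cdots$. Let $L$ be its union and put $V=L/M$. Clearly
$L\cong L(e)$.

The module $V$ has an exhaustive ascending filtration with factors $Q(me)$,
$m\ge1$. So $H^i_\mm(V)=0$ for $i\neq g-1$, and
\[
W=H^{g-1}_\mm(V)
\]
has such a filtration with factors $H^{g-1}_\mm(Q)(me)$, $m\ge1$. As
$H^{g-1}_\mm(Q)$ vanishes in large degrees, only finitely many of these
factors contribute to a given degree, and none contributes to large
degrees. Thus $V$ satisfies (i). Both sides of \eqref{tor} commute with
direct limits, so $V$ is $(g-1)$-good.

The spaces $\Tor_i(M,k)$ are finite dimensional. Hence
\begin{equation}
\label{Lzero}
\Tor_i(L,k)=\varinjlim_m\Tor_i(M,k)(me)=0.
\end{equation}
So the spaces $\Tor_i(V,k)\cong\Tor_{i-1}(M,k)$ are finite dimensional. By
\eqref{tor} for $V$, the same holds for all $\Tor_i(W,k)$. Lemma
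\ref{socle} now shows that $\soc W$ is finite dimensional.

The left module $W^*$ is bounded below, and $W^*/\mm W^*=(\soc W)^*$. By
Nakayama's lemma $W^*$ is finitely generated. Since $A$ is \emph{left}
noetherian, it follows that
\[
\Ext^i(k,W)=\Tor_i(k,W^*)^*
\]
is finite dimensional for all $i$. By \eqref{adj} so is
$\Ext^i(k,V)=\Ext^{i-g+1}(k,W)$.

Consider the exact sequence
\[
\Ext^i(k,M)\to\Ext^i(k,L)\to\Ext^i(k,V).
\]
The first term is a subquotient of a finite sum of shifts of $M$, so it is
bounded below. Hence the middle term is bounded below. It is also
isomorphic to its own shift by $e$, and therefore it is zero.

We conclude that $\Ext^i(k,M)\cong\Ext^{i-1}(k,V)$ is finite dimensional,
and that $R\Gamma(L)=0$. Thus $R\Gamma(M)\cong R\Gamma(V)[-1]\cong W[-g]$.
This gives (i) for $M$, as well as the last assertion. Finally, the map in
(ii) is a quasi-isomorphism for $V$. It is also one for $L$, since by
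\eqref{Lzero} both sides vanish. Hence it is one for $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We have
\begin{equation}
\label{hilb}
H_{N_j}(t)=H_{N_d}(t)\prod_{i=j}^{d-1}(1-t^{e_i})^{-1}.
\end{equation}
In particular $N_d\neq0$ and $\GK A=d$. Let $F$ be the minimal free
resolution of the right module $k$. It gives $H_A=1/p$ with $p\in\ZZ[t]$.

We first show that $A$ is regular. By Proposition \ref{step} and descending
induction, $N_j$ is $(d-j)$-good with $H^{d-j}_\mm(N_j)\neq0$, and all
$\Ext^i(k,N_j)$ are finite dimensional. Take $j=0$. By \eqref{adj} we find
that $\Ext^i(k,A)=0$ for $i<d$, and that
\[
Z=\Ext^d(k,A)\cong\soc H^d_\mm(A)
\]
is nonzero and finite dimensional. In particular $d\le h$.

Now $F^\vee=\Hom_A(F,A)$ is a complex of free left modules in cohomological
degrees $0,\ldots,h$. Its first nonzero cohomology is $Z$, in degree $d$.
Since $\Tor_i$ vanishes for $i>h$, it follows that
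\[
H^{d-h}(k\otimes_AF^\vee)=\Tor_h(k,Z).
\]
This is nonzero by Lemma \ref{socle}. Hence $d=h$, and $Z$ is the only
cohomology of $F^\vee$. Taking Euler characteristics gives
\[
H_Z(t)=(-1)^d\,p(t^{-1})/p(t).
\]
So the Laurent polynomial $H_Z$ satisfies $H_Z(t)H_Z(t^{-1})=1$. Putting
$t=1$ we get $\dim_kZ=1$. Thus $A$ is regular of dimension $d$.

It remains to show that $A$ is a domain. A finitely generated module $M$
has a finite free resolution, so $H_M=q_MH_A$ with $q_M\in\ZZ[t,t^{-1}]$.
If $M\neq0$, let $\dim M\ge0$ be the order of the pole of $H_M$ at $t=1$,
and put $\dim0=-\infty$. By letting $t$ increase to $1$ we see that the
dimension of an extension is the maximum of the dimensions of its two ends.
We also see that $q_M(1)\ge0$, with equality exactly when $\dim M<d$.

We claim that $N_j$ has no nonzero submodule of dimension $<d-j$. This is
clear for $j=d$. Assume it for $j+1$, and let $f$ be the given injective
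endomorphism of $N_j$, of degree $e_j$. As $N_j$ is noetherian it has a
largest submodule $T$ of dimension $<d-j$. Both $f(T)$ and $f^{-1}(T)$ have
dimension $<d-j$, so they are contained in $T$. Hence $T/f(T)$ embeds in
$N_{j+1}$. Its Hilbert series is $(1-t^{e_j})H_T$. If $T\neq0$ then
$T/f(T)$ is therefore nonzero of dimension $<d-j-1$, which is impossible.
This proves the claim.

For $j=0$ the claim says that $q_M(1)$ is a positive integer for every
nonzero graded right ideal $M$. We conclude with the usual multiplicity
argument (compare \cite{ATV}). Let $a\in A$ be nonzero and homogeneous,
with right annihilator $K$. Then $A/K$ is a shift of $aA$, so
\[
q_{aA}(1)+q_K(1)=q_A(1)=1.
\]
Since $q_{aA}(1)\ge1$ we obtain $q_K(1)=0$, and so $K=0$. Hence $A$ is a
domain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An85}
D.~J. Anick, \emph{On monomial algebras of finite global dimension}, Trans.
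Amer. Math. Soc. \textbf{291} (1985), 291--310.

\bibitem{An86}
D.~J. Anick, \emph{On the homology of associative algebras}, Trans. Amer.
Math. Soc. \textbf{296} (1986), 641--659.

\bibitem{AS}
M.~Artin and W.~Schelter, \emph{Graded algebras of global dimension 3},
Adv. Math. \textbf{66} (1987), 171--216.

\bibitem{ATV}
M.~Artin, J.~Tate and M.~Van~den Bergh, \emph{Modules over regular algebras
of dimension 3}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem{AZ}
M.~Artin and J.~J. Zhang, \emph{Noncommutative projective schemes}, Adv.
Math. \textbf{109} (1994), 228--287.

\bibitem{GI89}
T.~Gateva-Ivanova, \emph{Global dimension of associative algebras}, Lecture
Notes in Comput. Sci. \textbf{357}, Springer, 1989, 213--229.

\bibitem{GI94}
T.~Gateva-Ivanova, \emph{Noetherian properties of skew polynomial rings
with binomial relations}, Trans. Amer. Math. Soc. \textbf{343} (1994),
203--219.

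\bibitem{GI96}
T.~Gateva-Ivanova, \emph{Skew polynomial rings with binomial relations}, J.
Algebra \textbf{185} (1996), 710--753.

\bibitem{GI12}
T.~Gateva-Ivanova, \emph{Quadratic algebras, Yang--Baxter equation, and
Artin--Schelter regularity}, Adv. Math. \textbf{230} (2012), 2152--2175.

\bibitem{GIF}
T.~Gateva-Ivanova and G.~Fl{\o}ystad, \emph{Monomial algebras defined by
Lyndon words}, J. Algebra \textbf{403} (2014), 470--496.

\bibitem{GIVdB}
T.~Gateva-Ivanova and M.~Van~den Bergh, \emph{Semigroups of $I$-type}, J.
Algebra \textbf{206} (1998), 97--112.

\bibitem{Pi}
D.~Piontkovski, \emph{Linear equations over noncommutative graded rings},
J. Algebra \textbf{294} (2005), 346--372.

\bibitem{Pr}
S.~B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc.
\textbf{152} (1970), 39--60.

\bibitem{Re}
C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Ro}
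D.~Rogalski, \emph{Artin--Schelter regular algebras}, arXiv:2307.03174.

\bibitem{RS}
D.~Rogalski and S.~J. Sierra, \emph{Some projective surfaces of
GK-dimension 4}, Compos. Math. \textbf{148} (2012), 1195--1237.

\bibitem{StZ}
J.~T. Stafford and J.~J. Zhang, \emph{Homological properties of (graded)
Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\bibitem{SZ97}
D.~R. Stephenson and J.~J. Zhang, \emph{Growth of graded Noetherian rings},
Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem{SZ00}
D.~R. Stephenson and J.~J. Zhang, \emph{Noetherian connected graded
algebras of global dimension 3}, J. Algebra \textbf{230} (2000), 474--495.

\bibitem{TVdB}
J.~Tate and M.~Van~den Bergh, \emph{Homological properties of Sklyanin
algebras}, Invent. Math. \textbf{124} (1996), 619--647.

\bibitem{Uf}
V.~A. Ufnarovskii, \emph{A growth criterion for graphs and algebras defined
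by words}, Math. Notes \textbf{31} (1982), 238--241.

\bibitem{Zh}
J.~J. Zhang, \emph{Connected graded Gorenstein algebras with enough normal
elements}, J. Algebra \textbf{189} (1997), 390--405.

\bibitem{ZL}
G.-S. Zhou and D.-M. Lu, \emph{Lyndon words for Artin--Schelter regular
algebras}, arXiv:1403.0385.

\end{thebibliography}
\end{document}
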